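\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,xspace,times}

\newcommand{\vpa}{\ensuremath{\mathsf{VPA}}\xspace}
\newcommand{\vpt}{\ensuremath{\mathsf{VPT}}\xspace}
\newcommand{\vpts}{\ensuremath{\mathsf{VPTs}}\xspace}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Out}{\mathcal{M}}
\newcommand{\Loc}{\mathcal{O}}
\newcommand{\Rep}{\mathcal{A}}
\newcommand{\Ser}[1]{\QQ\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Id}{\mathrm{Id}}

\title{On Multiplicity Equivalence of\\ Visibly Pushdown Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Visibly pushdown transducers translate nested words into words, using a stack
that is driven by the input. Their equivalence problem is undecidable, but it
is decidable for functional transducers. In this paper, we prove that it is
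decidable for \emph{all} visibly pushdown transducers when outputs are counted
with their multiplicities. The result allows rational weights, several output
tapes, and transitions that write without reading. It extends the theorem of
Harju and Karhum\"aki on multitape finite automata from words to nested words.
Their dimension argument fails in the presence of a stack. We replace it by a
finite basis property for linear equations with coefficients on both sides of
the unknowns. As a consequence, equivalence is decidable for probabilistic
visibly pushdown transducers, and for deterministic multitape automata with a
stack driven by one of the tapes.
\end{abstract}

\section{Introduction}

\emph{Visibly pushdown automata} (\vpa) \cite{AM04} push a symbol when they
read a call and pop one when they read a return. They process the
linearizations of unranked trees, and they keep the closure and decidability
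properties of finite automata. \emph{Visibly pushdown transducers} (\vpts)
attach an output word to each transition. Filiot, Raskin, Reynier, Servais and
Talbot \cite{FRRST10} showed how to decide whether a \vpt is functional, and
whether two functional \vpts are equivalent. Some restriction is necessary,
because equivalence of non-deterministic transducers is undecidable even
without a stack \cite{Gri68}.

For finite transducers there is nevertheless a decidable way to compare
arbitrary machines. One counts, for each pair $(u,v)$, the runs that read $u$
and write $v$, and one asks whether the two machines give the same counts.
Harju and Karhum\"aki \cite{HK91} proved that this \emph{multiplicity
equivalence} is decidable for any number of tapes. This settled the
equivalence problem for the deterministic multitape automata of Rabin and
Scott \cite{RS59}. The proof embeds the outputs in a skew field, that is, a
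possibly non-commutative field. Reading a letter then multiplies a vector by a
matrix on one side. This is a linear map, so a dimension argument applies.
With a stack, enclosing a word between a call and a return turns its matrix
$X$ into a sum $\sum_\gamma A_\gamma XB_\gamma$. This map is linear on neither
side.

Consider the following two \vpts, with one call symbol $c$ and one return
symbol $r$. The transducer $T_1$ chooses one call of its input, writes $b$ on
that call and $a$ on every other call, and writes nothing on returns. The
transducer $T_2$ does the same with the roles of calls and returns exchanged.
On a well nested word with $n$ calls, both produce each of the $n$ words
$a^iba^{n-1-i}$ exactly once. Neither the number of outputs nor the delay
between corresponding runs is bounded. The matrices that collect their outputs
satisfy
$$
M_1(curv)=\Lambda M_1(u)M_1(v),\qquad M_2(curv)=M_2(u)\Lambda M_2(v),\qquad
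\Lambda=\begin{pmatrix}a&b\\0&a\end{pmatrix}.
$$
To prove $M_1=M_2$ by induction one adds the invariant
$\Lambda M_1(u)=M_1(u)\Lambda$. This is a linear equation with coefficients
\emph{on both sides} of the unknowns.

In this paper, we prove that multiplicity equivalence of \vpts is decidable.
We show that finitely many two-sided linear equations always suffice as an
invariant, and that such an invariant can be checked. The proof has three
steps.
\begin{itemize}
\item We embed the outputs in a ring of skew polynomials. An equation on the
  concatenation of two nested words then splits into equations on each of
  them.
\item We treat the letters near the two ends of an output as independent
  variables. Up to denominators, two-sided equations then form a module over a
  noetherian ring, so they have a finite basis.
\item A denominator can vanish only when the two ends are close, that is, on
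  short outputs. We check short outputs separately, by induction on the number
  of tapes.
\end{itemize}
As a consequence, ordinary equivalence is decidable for the \vpts that have at
most one run for each input-output pair, however many outputs an input has. We
also show that the theorem does not follow from linear algebra over skew
fields: there is a computable skew field over which equivalence of weighted
\vpa is undecidable. Our procedure comes with no complexity bound.

\paragraph{Related Work}
A first model of \vpts appears in \cite{RS08}. We start from the model of
\cite{FRRST10}, whose functionality test was later improved to polynomial time
\cite{FRRST18}. For the usual semantics, decidability of equivalence has
mostly been obtained by bounding the number of outputs per input, as for
finite-valued finite transducers \cite{CK86} and finite-valued streaming
string transducers \cite{MP19,FJLMPW25}. Equivalence of deterministic top-down
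tree-to-string transducers is decidable \cite{SMK18}. That proof encodes an
output word by a fixed number of integers and applies Hilbert's basis theorem.
Here an input yields a sum of arbitrarily many words. Such sums cannot be
represented faithfully by matrices of a fixed size over a field, because
matrix algebras satisfy polynomial identities and the free algebra does not.

When weights commute, equivalence of weighted tree automata and of weighted
\vpa is decidable by linear algebra \cite{Sei90,KMOWW13}. When there is no
stack, non-commuting outputs are covered by \cite{HK91}, and by the randomized
algorithm of Worrell \cite{Wor13}. We know of no earlier decidability result
that combines the stack with non-commuting outputs for arbitrary \vpts.
Multiplicity equivalence of context-free grammars (see \cite{FJKW14}) is a
different problem, which we do not settle: there the stack behaviour is hidden
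from the input.

Several of our tools come from elsewhere. Skew fields were brought to
equivalence problems in \cite{HK91}. Replacing a letter by a commuting
variable indexed by its position is standard in identity testing
\cite{FS13,Wor13}. Proving an identity by annihilating operators and a
separate check of exceptional values is the method of holonomic systems
\cite{Zei90,CS98}. Lemma~\ref{lem:split} is a simple instance of Cohn's
trivialization of relations \cite{Coh06}. The parallel search for a
counterexample and for an inductive invariant follows \cite{SMK18}.

\paragraph{Organization of the paper}
Section~\ref{sec:def} defines \vpts with multiplicities and states the main
theorem. Section~\ref{sec:skew} collects the facts on skew polynomials that we
use. Section~\ref{sec:reduction} reduces equivalence to a statement on linear
equations, which is proved in Section~\ref{sec:equations}.
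Section~\ref{sec:algo} gives the algorithm and its consequences.

\section{Visibly Pushdown Transducers with Multiplicities}\label{sec:def}

Let $\Sigma$ be a finite alphabet, partitioned into \emph{calls} $\Sigma_c$
and \emph{returns} $\Sigma_r$. An internal symbol can be simulated by a call
followed by a return. The \emph{well nested} words are the empty word
$\epsilon$ and the words $curv$ with $c\in\Sigma_c$, $r\in\Sigma_r$ and $u,v$
well nested. This decomposition is unique.

We fix a finite output alphabet $\Delta$ and a number $k$ of output tapes.
Outputs belong to the monoid $\Out=(\Delta^*)^k$, whose unit is written $1$.
We write $\Ser{\Out}$ for the ring of formal series over $\Out$ with rational
coefficients.

\begin{definition}[Weighted visibly pushdown transducers]\rm
A \emph{weighted \vpt} is a tuple $T=(Q,I,F,\Gamma,\delta,\mathit{wt})$. Here
$Q$ is a finite set of states, $I,F:Q\to\QQ$ give the initial and final
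weights, and $\Gamma$ is a finite stack alphabet. The finite set $\delta$
consists of
\begin{itemize}
\item \emph{call transitions} in $Q\times\Sigma_c\times\Out\times\Gamma\times Q$,
\item \emph{return transitions} in $Q\times\Sigma_r\times\Out\times\Gamma\times Q$,
\item \emph{idle transitions} in $Q\times(\Out\setminus\{1\})\times Q$,
\end{itemize}
and $\mathit{wt}:\delta\to\QQ$ gives their weights.
\end{definition}

A transition $(p,x,w,\gamma,q)$ goes from $p$ to $q$, reads $x$ and writes
$w$. It pushes $\gamma$ if $x$ is a call, and pops $\gamma$ if $x$ is a
return. An idle transition $(p,w,q)$ writes $w$, reads nothing and leaves the
stack unchanged. A \emph{run} is a sequence of consecutive transitions that
starts and ends with the empty stack. Its input is therefore well nested. The
\emph{weight} of a run from $p$ to $q$ is the product of $I(p)$, of the
weights of its transitions, and of $F(q)$.

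Every idle transition writes a letter, so finitely many runs read a given $u$
and write a given $w$. Let $\inter{T}(u,w)$ be the sum of their weights, and
let
$$\inter{T}(u)=\sum_{w\in\Out}\inter{T}(u,w)\,w\ \in\ \Ser{\Out}.$$
Two transducers are \emph{multiplicity equivalent} if
$\inter{T_1}=\inter{T_2}$.

A \vpt is \emph{unweighted} if its transitions have weight $1$ and $I,F$ take
values in $\{0,1\}$. In this case $\inter{T}(u,w)$ is the number of accepting
runs on $(u,w)$, and the \emph{relation} of $T$ is the set of pairs for which
this number is positive. The \vpts of \cite{FRRST10} are the unweighted ones
with $k=1$ and no idle transition.

Our main result is the following.

\begin{theorem}\label{thm:main}
Multiplicity equivalence of weighted \vpts is decidable, for any number of
output tapes.
\end{theorem}

\section{Preliminaries on Skew Polynomials}\label{sec:skew}

Let $F$ be a skew field and let $\theta_1,\dots,\theta_m$ be pairwise
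commuting automorphisms of $F$. For $\ell\in\ZZ^m$ we write
$\theta^\ell=\theta_1^{\ell_1}\cdots\theta_m^{\ell_m}$ and
$t^\ell=t_1^{\ell_1}\cdots t_m^{\ell_m}$. Formal sums $\sum_\ell f_\ell t^\ell$
with $f_\ell\in F$ are multiplied according to the rule
$$(f\,t^\ell)(g\,t^{\ell'})=f\,\theta^\ell(g)\,t^{\ell+\ell'}.$$
The finite sums with exponents in $\NN^m$ are the \emph{skew polynomials} over
$F$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The skew polynomials over $F$ form a left and right noetherian
  domain (Hilbert's basis theorem, \cite[Chapter~1]{GW04}).
\item[(F2)] A left and right noetherian domain $R$ has a skew field of
  fractions. For any finitely many fractions $f_i$ there are non-zero
  $p,q\in R$ such that all $pf_i$ and all $f_iq$ lie in $R$ (Ore,
  \cite[Chapter~6]{GW04}).
\item[(F3)] The sums whose support is a well ordered subset of $\ZZ^m$, for
  the lexicographic order, form a skew field (Mal'cev and Neumann,
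  \cite[\S14]{Lam01}).
\end{enumerate}

A ring is \emph{computable} if its elements have finite codes for which the
ring operations are computable and equality is decidable. If $R$ in (F2) is
computable, then so is its skew field of fractions. Indeed, computing with
fractions only requires non-zero common multiples, and these can be found by
enumeration.

Let $C$ be a computable commutative field and let $k\geq 0$. We introduce a
variable $x_{\tau,a,i}$ for each tape $\tau\in\{1,\dots,k\}$, each letter
$a\in\Delta$ and each \emph{position} $i\in\ZZ$. Let $K$ be the commutative
field of rational functions in these variables over $C$. Let $\sigma_\tau$ be
the automorphism of $K$ that maps each $x_{\tau,a,i}$ to $x_{\tau,a,i+1}$ and
fixes $C$ and the variables of the other tapes. With the automorphisms
$\sigma_1,\dots,\sigma_k$ we define:
\begin{itemize}
\item $P$, the ring of skew polynomials over $K$;
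\item $S$, the ring of all series $\sum_{\ell\in\NN^k}z_\ell t^\ell$ with
  $z_\ell\in K$;
\item $D$, the skew field of fractions of $P$.
\end{itemize}
The set $\NN^k$ is well ordered, so $S$ is a subring of the skew field of
(F3). We identify $D$ with the skew subfield generated there by $P$. The
elements of $C$ are central in all these rings.

Taking the constant term $z_0$ is a ring morphism from $S$ to $K$. A series
with a non-zero constant term is invertible in $S$, by the geometric series.
Let $\Loc_k(C)$, or simply $\Loc$, be the smallest subring of $S$ that
contains $P$ and is closed under these inversions. Then
$$P\ \subseteq\ \Loc\ \subseteq\ S\cap D,\qquad\text{and}\qquad \Loc_0(C)=C.$$
Elements of $\Loc$ are given by expressions built from elements of $P$ with
sums, products and such inversions. From an expression one computes its
constant term and its value in $D$. In particular $\Loc$ is computable.

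\begin{lemma}\label{lem:invert}
Let $Z$ be a square matrix over $\Loc$ whose matrix of constant terms is
invertible over $K$. Then $Z$ is invertible over $\Loc$, and its inverse can
be computed.
\end{lemma}

\begin{proof}
Apply Gaussian elimination. The constant terms undergo the same elimination
over $K$. At each step we can therefore choose a pivot with a non-zero
constant term, and such a pivot is invertible in $\Loc$.\qed
\end{proof}

\begin{lemma}\label{lem:embed}
Let $C=\QQ$. There is an injective ring morphism $\iota:\Ser{\Out}\to S$ that
maps the letter $a$ of tape $\tau$ to $x_{\tau,a,0}\,t_\tau$.
\end{lemma}

\begin{proof}
The images of letters of different tapes commute, so $\iota$ extends to a
monoid morphism on $\Out$. It maps a word $a_0\cdots a_{j-1}$ of tape $\tau$
to
$$x_{\tau,a_0,0}\,x_{\tau,a_1,1}\cdots x_{\tau,a_{j-1},j-1}\;t_\tau^{\,j}.$$
Thus a tuple of words with lengths $\ell$ is mapped to $t^\ell$ times a
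monomial in the variables $x$, and this monomial determines the tuple. There
are finitely many tuples for each $\ell$. Hence $\iota$ extends to series,
coefficient by coefficient, and remains injective.\qed
\end{proof}

The next lemma removes a tape on which only short outputs matter.

\begin{lemma}\label{lem:truncate}
Let $\tau\in\{1,\dots,k\}$ and $N\in\NN$. Let $C'$ be the field generated over
$C$ by the variables of tape $\tau$. There is a computable ring morphism
$\pi_{\tau,N}$ from $\Loc_k(C)$ to the square matrices of size $N+1$ over
$\Loc_{k-1}(C')$ such that
$$\pi_{\tau,N}\Big(\sum_\ell z_\ell t^\ell\Big)=0
\quad\Longleftrightarrow\quad
z_\ell=0\text{ for all $\ell$ with }\ell_\tau\leq N.$$
\end{lemma}

\begin{proof}
The field $C'$ is computable. Starting from $C'$ and the $k-1$ other tapes,
the construction above gives the same field $K$, and rings
$P'\subseteq\Loc_{k-1}(C')\subseteq S'$. Every $Z\in S$ is uniquely a sum
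$\sum_j Z_jt_\tau^j$ with $Z_j\in S'$. We let $\sigma_\tau$ act on $S'$
through the coefficients. For $0\leq i,j\leq N$ put
$$\pi(Z)_{ij}=\sigma_\tau^i(Z_{j-i})\ \text{ if }i\leq j,
\qquad \pi(Z)_{ij}=0\ \text{ otherwise}.$$
We have $(ZZ')_m=\sum_{j\leq m}Z_j\,\sigma_\tau^j(Z'_{m-j})$, which gives
$\pi(ZZ')=\pi(Z)\pi(Z')$. So $\pi$ is a ring morphism on $S$. The first row of
$\pi(Z)$ is $(Z_0,\dots,Z_N)$, so the kernel is as stated.

We compute $\pi(Z)$ by induction on the expression of $Z$. If $Z\in P$, the
entries of $\pi(Z)$ lie in $P'$. Sums and products are immediate. If $Z$ has a
non-zero constant term, the constant terms of $\pi(Z)$ form a triangular
matrix with a non-zero diagonal. Lemma~\ref{lem:invert} then computes
$\pi(Z^{-1})=\pi(Z)^{-1}$ over $\Loc_{k-1}(C')$.\qed
\end{proof}

\section{From Equivalence to Linear Equations}\label{sec:reduction}

A \emph{representation} $\Rep$ of dimension $n$ over a ring $R$ consists of a
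finite set $\Gamma$, a row $\lambda\in R^{1\times n}$, a column
$\rho\in R^{n\times1}$, and matrices
$A_{c,\gamma},B_{r,\gamma}\in R^{n\times n}$ for $c\in\Sigma_c$,
$r\in\Sigma_r$ and $\gamma\in\Gamma$. It assigns a matrix to every well nested
word by
\begin{equation}\label{eq:M}
M(\epsilon)=\Id,\qquad
M(curv)=\sum_{\gamma\in\Gamma}A_{c,\gamma}\,M(u)\,B_{r,\gamma}\,M(v).
\end{equation}
Its \emph{behaviour} is the map $u\mapsto\lambda M(u)\rho$. The \emph{zeroness
problem} over $R$ asks whether the behaviour of a given representation is
identically zero. Behaviours are effectively closed under sum and difference:
pad the representations with zero matrices so that they have the same
$\Gamma$, and take block diagonal matrices.

\begin{lemma}\label{lem:reduce}
Multiplicity equivalence of weighted \vpts with $k$ output tapes reduces to
zeroness over $\Loc_k(\QQ)$.
\end{lemma}

\begin{proof}
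Let $T$ be a weighted \vpt. Let $J$ be the $Q\times Q$ matrix whose entry
$(p,q)$ is the sum of $\mathit{wt}(e)\,\iota(w)$ over the idle transitions
$e=(p,w,q)$. Its constant terms are zero. By Lemma~\ref{lem:invert}, the
matrix $J^*=\sum_jJ^j=(\Id-J)^{-1}$ has computable entries in $\Loc$. Define
in the same way the matrix $J_{x,\gamma}$ of the transitions with input letter
$x$ and stack symbol $\gamma$. Put
$$\lambda=IJ^*,\qquad A_{c,\gamma}=J_{c,\gamma}J^*,\qquad
B_{r,\gamma}=J_{r,\gamma}J^*,\qquad \rho=F.$$

A run consists of an initial block of idle transitions and then, for each
input letter, of one transition followed by a block of idle transitions. A
return pops the symbol pushed by its matching call. By induction on $u$, the
entry $M(u)_{pq}$ therefore sums the weighted outputs of the runs on $u$ from
$p$ to $q$ whose initial block is empty, leaving out $I$ and $F$. Hence
$\lambda M(u)\rho=\iota(\inter{T}(u))$. Since $\iota$ is injective, two
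transducers are multiplicity equivalent iff the difference of their behaviours
is zero.\qed
\end{proof}

From now on we fix a representation $\Rep$ of dimension $n$ over $\Loc_k(C)$.
Let $X=(X_{pq})$ be an $n\times n$ matrix of unknowns. A \emph{form} is a
finite expression
\begin{equation}\label{eq:form}
\varphi=\sum_s a_s\,X_{p_sq_s}\,b_s\qquad(a_s,b_s\in D).
\end{equation}
It is \emph{polynomial} if all $a_s$ and $b_s$ lie in $P$. Forms can be added,
and multiplied on either side by elements of $D$. Substituting a matrix $Z$
over $D$ for $X$ gives a value $\varphi(Z)\in D$. We say that $\varphi$
\emph{holds on} $u$ if $\varphi(M(u))=0$, and that it is \emph{valid} if it
holds on all well nested words. Zeroness of $\Rep$ is the validity of the form
$\lambda X\rho$.

An inductive proof that $\varphi$ is valid has to deal with the product of two
matrices in (\ref{eq:M}). The next lemma shows that linear equations are still
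enough.

\begin{lemma}\label{lem:split}
Given a form $\varphi$, a call $c$ and a return $r$, one can compute a row
$\alpha$ and a column $\beta$ of forms, of the same length $m$, such that for
all well nested $u,v$,
$$\varphi(M(curv))=\alpha(M(u))\,\beta(M(v)).$$
If $\varphi$ is valid, there is a matrix $\Pi\in D^{m\times m}$ such that all
entries of $\alpha\Pi$ and of $(\Id-\Pi)\beta$ are valid forms.
\end{lemma}

\begin{proof}
Write $\varphi$ as in (\ref{eq:form}). We index the entries of $\alpha$ and
$\beta$ by the pairs $(s,j)$ with $1\leq j\leq n$, and put
$$\alpha_{s,j}=a_s\Big(\sum_\gamma A_{c,\gamma}XB_{r,\gamma}\Big)_{p_sj},
\qquad \beta_{s,j}=X_{jq_s}b_s.$$
The first claim follows from (\ref{eq:M}).

Assume that $\varphi$ is valid. View $D^m$ as a right vector space of columns.
Let $W$ be the subspace spanned by all the columns $\beta(M(v))$. For every
$u$, the row $\alpha(M(u))$ annihilates each of these columns, so it
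annihilates $W$. Choose a linear projection of $D^m$ onto $W$. Like every
endomorphism of this right vector space, it is the left multiplication by some
matrix $\Pi$. The columns of $\Pi$ lie in $W$, so $\alpha(M(u))\Pi=0$ for all
$u$. The projection fixes $W$, so $(\Id-\Pi)\beta(M(v))=0$ for all $v$.\qed
\end{proof}

The lemma replaces one valid form by several new ones, whose coefficients may
be much larger. We need to know that finitely many forms account for all the
forms obtained in this way. This is the content of the next theorem, which is
proved in Section~\ref{sec:equations}.

\begin{theorem}\label{thm:derive}
Let $k\geq1$, and assume that zeroness is decidable over $\Loc_{k-1}(C')$ for
every computable field $C'$. For each representation $\Rep$ over $\Loc_k(C)$
there is a relation $E\vdash\psi$, between finite sets $E$ of polynomial forms
and forms $\psi$, with the following properties.
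\begin{enumerate}
\item The set of triples $(\Rep,E,\psi)$ with $E\vdash\psi$ is recursively
  enumerable.
\item If $E\vdash\psi$ and all forms of $E$ hold on a word $u$, then $\psi$
  holds on $u$.
\item There is a finite set $E$ of valid polynomial forms such that
  $E\vdash\psi$ for every valid form $\psi$.
\end{enumerate}
\end{theorem}

\section{Linear Equations}\label{sec:equations}

In this section we keep the assumptions of Theorem~\ref{thm:derive}.

\subsection{A finite basis up to denominators}

Let $\Omega=P\otimes_CP^{\mathrm{op}}$. This is the tensor product
$P\otimes_CP$ with the multiplication
$(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. It acts on $S$ and on $D$ by
$$(a\otimes b)\cdot Z=aZb.$$
A polynomial form defines an element of the free left module
$\Omega^{n\times n}$: its coordinate $(p,q)$ is the sum of the
$a_s\otimes b_s$ with $(p_s,q_s)=(p,q)$. The values of the form depend only on
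this element, and for $\omega\in\Omega$ we have
\begin{equation}\label{eq:action}
(\omega\varphi)(Z)=\omega\cdot\varphi(Z).
\end{equation}
For a set $E$ of polynomial forms, $\Omega E$ is the submodule that it
generates.

Consider the commutative subring $H=K\otimes_CK$ of $\Omega$. Take a second
copy $x'$ of the variables $x$, and let $\widetilde H$ be the field of
rational functions in $x$ and $x'$ over $C$. The ring $H$ is a localization of
the polynomial ring $C[x]\otimes_CC[x]=C[x,x']$. So the map
$f\otimes g\mapsto f(x)g(x')$ embeds $H$ in $\widetilde H$, and $\widetilde H$
is the field of fractions of $H$. Informally, $x$ stands for the letters near
the left end of an output and $x'$ for those near its right end.

\begin{lemma}\label{lem:basis}
Every set $V$ of polynomial forms has a finite subset $E$ such that, for each
$\psi\in V$, there is a non-zero $d\in H$ with $d\psi\in\Omega E$. Moreover,
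the ring $\Omega$ is computable.
\end{lemma}

\begin{proof}
The monomials $t^\ell$ form a basis of $P$ as a left vector space over $K$.
They also form a basis on the right, because the $\sigma_\tau$ are
automorphisms. Since
$(f\otimes g)(t^\ell\otimes t^{\ell'})=ft^\ell\otimes t^{\ell'}g$, the ring
$\Omega$ is a free left $H$-module with basis
$(t^\ell\otimes t^{\ell'})_{\ell,\ell'\in\NN^k}$. The $2k$ elements
$t_\tau\otimes1$ and $1\otimes t_\tau$ commute with each other, and for
$f,g\in K$ we have
\begin{align*}
(t_\tau\otimes1)(f\otimes g)&=(\sigma_\tau(f)\otimes g)(t_\tau\otimes1),\\
(1\otimes t_\tau)(f\otimes g)&=(f\otimes\sigma_\tau^{-1}(g))(1\otimes t_\tau).
\end{align*}
The maps $\sigma_\tau\otimes\mathrm{id}$ and
$\mathrm{id}\otimes\sigma_\tau^{-1}$ are pairwise commuting automorphisms of
$H$, and they extend to $\widetilde H$. Let $\widetilde\Omega$ be the ring of
skew polynomials over $\widetilde H$ for these $2k$ automorphisms. Then
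$\Omega$ is the subring of $\widetilde\Omega$ made of the polynomials with
coefficients in $H$. In particular $\Omega$ is computable.

By (F1), $\widetilde\Omega$ is left noetherian, and so is the module
$\widetilde\Omega^{n\times n}$. The submodule generated by $V$ is therefore
generated by a finite set $E\subseteq V$. Each $\psi\in V$ is a sum
$\sum_{\varphi\in E}\omega_\varphi\varphi$ with
$\omega_\varphi\in\widetilde\Omega$. Let $d\in H\setminus\{0\}$ be a common
denominator of all coefficients of the $\omega_\varphi$. Then every
$d\omega_\varphi$ lies in $\Omega$, so $d\psi\in\Omega E$.\qed
\end{proof}

\subsection{Cancelling a denominator}

A non-zero element of $H$ may annihilate a non-zero series. For instance
$f\otimes1-1\otimes f$ annihilates every element of $K$. The next lemma shows
that this only happens on outputs that are short on some tape.

\begin{lemma}\label{lem:cancel}
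Given a non-zero $d\in H$, one can compute $N(d)\in\NN$ with the following
property. If $Z\in\Loc$ satisfies $d\cdot Z=0$, and $\pi_{\tau,N(d)}(Z)=0$ for
every tape $\tau$, then $Z=0$.
\end{lemma}

\begin{proof}
Write $d=\sum_if_i\otimes g_i$. Choose $b$ such that all variables occurring
in the $f_i$ and the $g_i$ have their positions in $[-b,b]$, and put
$N(d)=2b$. For $Z=\sum_\ell z_\ell t^\ell$ we have
$$d\cdot Z=\sum_\ell d_\ell\,z_\ell\,t^\ell,
\qquad\text{where}\quad d_\ell=\sum_if_i\,\sigma^\ell(g_i)\in K.$$

Suppose that $\ell_\tau>2b$ for every $\tau$. Then all variables of the
$\sigma^\ell(g_i)$ have positions greater than $b$, so none of them occurs in
any $f_j$. Thus $d_\ell$ is obtained from the non-zero rational function
$\sum_if_i(x)g_i(x')$ by an injective renaming of its variables. Hence
$d_\ell\neq0$, and $d\cdot Z=0$ gives $z_\ell=0$.

For any other $\ell$ we have $\ell_\tau\leq2b$ for some $\tau$, and
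$z_\ell=0$ follows from Lemma~\ref{lem:truncate}.\qed
\end{proof}

The hypothesis on short outputs can be tested for all inputs at once.

\begin{lemma}\label{lem:short}
Given $\Rep$, a polynomial form $\psi$, a tape $\tau$ and $N\in\NN$, one can
decide whether $\pi_{\tau,N}(\psi(M(u)))=0$ for all well nested words $u$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{\tau,N}$ and $\psi=\sum_sa_sX_{p_sq_s}b_s$. Replace each entry
$z$ of the matrices $A_{c,\gamma}$ and $B_{r,\gamma}$ by the block $\pi(z)$.
This gives matrices of size $n(N+1)$ over $\Loc_{k-1}(C')$, and
(\ref{eq:M}) defines from them matrices $M'(u)$. As $\pi$ is a ring morphism,
the block $(p,q)$ of $M'(u)$ is $\pi(M(u)_{pq})$. Moreover
$$\pi(\psi(M(u)))=\sum_s\pi(a_s)\;\pi(M(u)_{p_sq_s})\;\pi(b_s).$$
So each of the $(N+1)^2$ entries of this matrix equals
$\sum_s\lambda_sM'(u)\rho_s$, for computable rows $\lambda_s$ and columns
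$\rho_s$ that do not depend on $u$. This is a sum of behaviours, hence the
behaviour of a representation over $\Loc_{k-1}(C')$. Its zeroness is decidable
by assumption.\qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:derive}}

We write $E\vdash\psi$ if there are non-zero $p,q\in P$ and a non-zero
$d\in H$ such that:
\begin{enumerate}
\item[$(i)$] the form $\psi'=p\psi q$ is polynomial;
\item[$(ii)$] $d\psi'\in\Omega E$;
\item[$(iii)$] $\pi_{\tau,N(d)}(\psi'(M(u)))=0$ for every tape $\tau$ and
  every well nested word $u$.
\end{enumerate}

\paragraph{Property 1}
Enumerate $p$, $q$, $d$ and families $(\omega_\varphi)_{\varphi\in E}$ in
$\Omega$. For $(i)$, enumerate also elements of $P$ and compare them in $D$
with the coefficients of $p\psi q$. For $(ii)$, test the equality
$d\psi'=\sum_\varphi\omega_\varphi\varphi$ in $\Omega^{n\times n}$. Condition
$(iii)$ is decidable by Lemma~\ref{lem:short}.

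\paragraph{Property 2}
Assume that $E\vdash\psi$ and that all forms of $E$ hold on $u$. Let
$Z=\psi'(M(u))$, which lies in $\Loc$ by $(i)$. By $(ii)$ and
(\ref{eq:action}) we have $d\cdot Z=0$. By $(iii)$ and Lemma~\ref{lem:cancel}
we get $Z=0$. Since $Z=p\,\psi(M(u))\,q$ in the skew field $D$, the form
$\psi$ holds on $u$.

\paragraph{Property 3}
Apply Lemma~\ref{lem:basis} to the set $V$ of all valid polynomial forms, and
let $E\subseteq V$ be the finite set obtained. Let $\psi$ be a valid form. By
(F2) there are non-zero $p,q\in P$ that satisfy $(i)$. The form $\psi'$ is
valid, so it lies in $V$ and satisfies $(ii)$ for some $d\neq0$. Condition
$(iii)$ holds because $\psi'(M(u))=0$ for all $u$.\qed

\section{An Algorithm for Multiplicity Equivalence}\label{sec:algo}

The algorithm works by induction on the number of tapes. The base case is the
classical one of commuting weights \cite{Sei90,KMOWW13}.

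\begin{lemma}\label{lem:base}
Zeroness is decidable over every computable commutative field $C$.
\end{lemma}

\begin{proof}
Let $V_0$ be the subspace of $C^{n\times n}$ spanned by $\Id$. Let $V_{h+1}$
be spanned by $V_h$ and by the matrices
$\sum_\gamma A_{c,\gamma}YB_{r,\gamma}Z$ with $Y,Z\in V_h$. These expressions
are bilinear in $(Y,Z)$, so a basis of $V_{h+1}$ can be computed from a basis
of $V_h$. The chain is stationary after at most $n^2$ steps, and its limit is
the span of all the matrices $M(u)$. It remains to test $\lambda Z\rho=0$ on a
basis of this limit.\qed
\end{proof}

\begin{theorem}\label{thm:zero}
For every $k\geq0$ and every computable commutative field $C$, zeroness is
decidable over $\Loc_k(C)$.
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:base}. Let $k\geq1$ and assume the result for
$k-1$ and all $C$, so that Theorem~\ref{thm:derive} applies.

A \emph{certificate} for $\Rep$ consists of a finite set $E$ of polynomial
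forms and of a matrix $\Pi_{\varphi,c,r}$ over $D$ for each $\varphi\in E$,
$c\in\Sigma_c$ and $r\in\Sigma_r$, such that:
\begin{enumerate}
\item[(a)] every form of $E$ holds on $\epsilon$;
\item[(b)] for all $\varphi,c,r$, with $\alpha,\beta$ as computed in
  Lemma~\ref{lem:split} and $\Pi=\Pi_{\varphi,c,r}$, we have $E\vdash\psi$ for
  every entry $\psi$ of $\alpha\Pi$ and of $(\Id-\Pi)\beta$;
\item[(c)] $E\vdash\lambda X\rho$.
\end{enumerate}
Condition (a) is decidable. Conditions (b) and (c) are finitely many instances
of $\vdash$. By Property~1, the existence of a certificate is semi-decidable.

Suppose that $\Rep$ has a certificate. We show by induction on length that all
forms of $E$ hold on every well nested word. For $\epsilon$ this is (a).
Consider $\varphi\in E$ and a word $curv$. All forms of $E$ hold on $u$ and on
$v$. By (b) and Property~2, we have $\alpha(M(u))\Pi=0$ and
$(\Id-\Pi)\beta(M(v))=0$. Therefore
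$$\varphi(M(curv))=\alpha(M(u))\,\Pi\,\beta(M(v))
+\alpha(M(u))\,(\Id-\Pi)\,\beta(M(v))=0.$$
So the forms of $E$ are valid. By (c) and Property~2, the behaviour of $\Rep$
is zero.

Conversely, suppose that the behaviour of $\Rep$ is zero. Take the set $E$
given by Property~3, and the matrices $\Pi$ given by Lemma~\ref{lem:split}.
Condition (a) holds because the forms of $E$ are valid. All the forms that
occur in (b) and (c) are valid, so these two conditions hold by Property~3.

The algorithm runs two searches in parallel. The first looks for a
certificate. The second enumerates the well nested words $u$ and tests whether
$\lambda M(u)\rho\neq0$ in $D$. Exactly one of them succeeds.\qed
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:reduce} and
Theorem~\ref{thm:zero}.

\subsection{Consequences}

A \emph{probabilistic} \vpt is a weighted \vpt whose weights are the rational
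probabilities of its moves, so that $\inter{T}(u,w)$ is the probability of
accepting $u$ with output $w$. Theorem~\ref{thm:main} gives at once:

\begin{corollary}
It is decidable whether two probabilistic \vpts have the same output
distribution on every input.
\end{corollary}

We return to the usual semantics. Call an unweighted \vpt
\emph{pair-unambiguous} if it has at most one accepting run for each pair
$(u,w)$. The two transducers of the introduction are examples. Every
functional \vpt in the sense of \cite{FRRST10} can be made unambiguous
\cite{FS12}, hence pair-unambiguous.

Another example is a \emph{deterministic multitape \vpa}. Each of its states
designates the tape to be read next. The letter read, together with the top of
the stack in the case of a return, determines the transition. The first tape
drives the stack, and the other tapes leave it unchanged. Viewing the other
tapes as outputs, we obtain a pair-unambiguous \vpt.

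\begin{corollary}
Given two pair-unambiguous \vpts, one can decide whether they define the same
relation. In particular, equivalence of deterministic multitape \vpa is
decidable.
\end{corollary}

\begin{proof}
For such a transducer, $\inter{T}$ is the characteristic function of its
relation.\qed
\end{proof}

One can decide whether two morphisms agree on a context-free language
\cite{CS78,Pla94}. The next corollary extends this to all finite transducers,
with multiplicities. Without multiplicities the question is undecidable
already for finite substitutions on $ab^*c$ \cite{KL03}.

\begin{corollary}
Given two weighted finite transducers and a context-free grammar $G$ over
their input alphabet, one can decide whether they have the same output series
on every word generated by $G$.
\end{corollary}

\begin{proof}
As in Lemma~\ref{lem:reduce}, the difference of the two output series is, via
$\iota$, a map $y\mapsto\lambda h(y)\rho$, where $h$ is a monoid morphism into
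square matrices over $\Loc_k(\QQ)$. Write the derivation trees of $G$ as well
nested words, with a call $c_z$ and a return $r_z$ for each node labelled $z$.
These words are accepted by a deterministic \vpa. Take the Kronecker product
of its $0/1$ transition matrices with $h(z)$ on the calls $c_z$ where $z$ is a
terminal, and with the identity on all other letters. Combine its initial and
final vectors with $\lambda$ and $\rho$ in the same way. The resulting
behaviour is $\lambda h(y)\rho$ on a derivation tree with yield $y$, and zero
on all other words. Apply Theorem~\ref{thm:zero}.\qed
\end{proof}

\begin{corollary}
Multiplicity equivalence is decidable for weighted \vpts without idle
transitions whose outputs lie in the free group on $\Delta$.
\end{corollary}

\begin{proof}
The Magnus map $a\mapsto1+a$ embeds the group algebra of the free group in
$\Ser{\Delta^*}$ \cite{Fox53}. Composing it with $\iota$ sends each generator
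to an element of $P$ with constant term $1$, so the image lies in
$\Loc_1(\QQ)$. The proof of Lemma~\ref{lem:reduce} applies with this
embedding, and Theorem~\ref{thm:zero} concludes.\qed
\end{proof}

\subsection{Limits of the method}

For automata without a stack, the dimension argument of \cite{HK91} decides
zeroness over every computable skew field. This is false for nested words.

\begin{proposition}
There is a computable skew field over which zeroness of representations is
undecidable.
\end{proposition}

\begin{proof}
For $e\in\NN$ and $i\in\ZZ$, let $h(e,i)=2$ if the $e$-th Turing machine halts
in exactly $i$ steps, and $h(e,i)=1$ otherwise. This function is computable.
Over the commutative field $\QQ(y_i:i\in\ZZ)$, consider the skew polynomials
in pairwise commuting variables $z_{e,j}$, for $e\in\NN$ and $j\in\ZZ$, with
$$z_{e,j}\,y_i=h(e,i-j)\,y_i\,z_{e,j}.$$
This ring is a directed union of noetherian domains by (F1), so it has a skew
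field of fractions $D_1$. The map $y_i\mapsto y_{i+1}$,
$z_{e,j}\mapsto z_{e,j+1}$ preserves the relations and extends to an
automorphism of $D_1$. Let $D_2$ be the skew field of fractions of the skew
polynomials in one variable $t$ over $D_1$, for this automorphism. Both $D_1$
and $D_2$ are computable, and $t^iy_0t^{-i}=y_i$ in $D_2$.

Take a deterministic \vpa for the words
$u_i=c_0\,c_1^{\,i}\,c_2\,r_2\,r_1^{\,i}\,r_0$ with $i\geq0$. Give the weight
$t$ to $c_1$, the weight $y_0$ to $c_2$, and the weight $t^{-1}$ to $r_1$.
Make two copies of this automaton. Give the weight $z_{e,0}$ to $c_0$ in the
first copy, and the weight $-z_{e,0}$ to $r_0$ in the second. All other
weights are $1$. The sum of the two behaviours maps $u_i$ to
$$z_{e,0}\,y_i-y_i\,z_{e,0}=(h(e,i)-1)\,y_i\,z_{e,0},$$
and all other words to zero. It is identically zero iff the $e$-th machine
does not halt.\qed
\end{proof}

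The property of free outputs that fails in this example is the one used in
Lemma~\ref{lem:cancel}: far apart positions are independent.

Two questions remain open here. The first is the complexity of
Theorem~\ref{thm:main}, since we have no bound on the size of the set $E$ or
of the matrices $\Pi$. The second is the case of transducers that may permute
or copy subtrees. Lemma~\ref{lem:split} does not cover them, because it relies
on the output for $u$ always preceding the output for $v$.

\end{document}
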